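\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ok}{\overline{k}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\BC}{BC}
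\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[A short proof of the criterion for Eulerian multizeta values]{A short proof of the Chang--Papanikolas--Yu criterion for Eulerian multizeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Papanikolas and Yu showed that a multizeta value in characteristic $p$ is Eulerian exactly when a certain extension of Frobenius modules is torsion. Their proof rests on the linear independence criterion of Anderson, Brownawell and Papanikolas. We give a short proof that quotes no transcendence theorem. The linear independence that is needed comes from expanding polynomials in base $\theta^{q^n}$, and the torsion relation comes from the generator of a single ideal. We also derive the effective form of the criterion, with a correction to its annihilating polynomial.
\end{abstract}

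\maketitle

\section{Introduction}

This paper gives an elementary proof of the criterion of Chang, Papanikolas and Yu~\cite{CPY} for Eulerian multizeta values. The question behind the criterion goes back to Euler's theorem that $\zeta(n)/(2\pi\sqrt{-1})^n$ is rational for even $n>0$.

Let $A=\FF_q[\theta]$ and $k=\FF_q(\theta)$, and let $\tpi$ be the Carlitz period. To a tuple $\fs=(s_1,\dots,s_r)$ of positive integers, of depth $r$ and weight $w=s_1+\dots+s_r$, Thakur~\cite{T04} attached the multizeta value
\[
\zeta_A(\fs)=\sum \frac{1}{a_1^{s_1}\cdots a_r^{s_r}},
\]
summed over monic $a_i\in A$ with $\deg a_1>\dots>\deg a_r$. It is \emph{Eulerian} if it lies in $k\tpi^w$, and \emph{zeta-like} if it lies in $k\zeta_A(w)$. By Carlitz~\cite{Ca35}, a value of depth one is Eulerian exactly when $(q-1)\mid w$. By Anderson and Thakur~\cite{AT90} and Yu~\cite{Yu91}, this happens exactly when an associated point on a tensor power of the Carlitz module is torsion.

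The main theorem of Chang, Papanikolas and Yu \cite[Thm.~2.5.2]{CPY}, which is Theorem~\ref{T:Main} below, extends this to every depth. It matches $k$-linear relations among certain special values with $\FF_q[t]$-linear relations in an $\Ext^1$-module. From it they obtain an effective criterion \cite[Thm.~6.1.1]{CPY}: $\zeta_A(\fs)$ is Eulerian if and only if an explicit polynomial kills an explicit integral point of a $t$-module (Theorem~\ref{T:Effective} below).

Their proof starts from the ABP criterion \cite[Thm.~3.1.1]{ABP04}, whose own proof uses Riemann--Roch, Thue--Siegel lemmas, a Liouville inequality and the Schwarz--Jensen formula. They then analyze the lifted relation in two cases, using a result of Chang \cite[Prop.~4.3.1]{C14} and a proposition on denominators of morphisms. For the converse they compare fundamental matrices. Green and Ngo Dac \cite[\S4.6]{GN} have given another proof of that converse. The later extensions of the hard implication by Chang~\cite{C16} and by Chen and Harada~\cite{CH21} again use the ABP criterion. For Carlitz logarithms there is an alternative by Mahler's method, due to Denis~\cite{D06} and Estienne~\cite{E26}, which relies on an analogue of Nishioka's theorem.

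Our main point is that the required linear independence can be proved directly in less than a page (Lemma~\ref{L:Digits}). We iterate the difference equation $n$ times and expand the resulting relation in base $\theta^{q^n}$. The digits define a nonzero function in a fixed finitely generated $\FF_q[t]$-module, on which the Gauss norm takes only finitely many values. If the digits are slightly shorter than they could be, then the norm of this function is smaller than all the nonzero values, which is absurd. After this, each implication of the main theorem takes one or two paragraphs.

Several ingredients are borrowed. Proposition~\ref{P:Indep} is a form of the ABP criterion (see also~\cite{C09}), so only its proof is offered as new. That proof keeps the scheme of an auxiliary function bounded from both sides. Iterating the functional equation is Mahler's device. The decomposition over $q^n$-th powers is the one behind Christol's theorem, on which the transcendence proofs of Allouche~\cite{Al90} and Berth\'e~\cite{Be93} are based. Orders of vanishing at the points $\theta^{q^n}$ are used as in \cite{CPY,CH21}. The ideal in \S\ref{S:Forward} is a variant of the denominator argument of \cite[Prop.~3.4.5]{P08}, and the description of $\Ext^1$ as a $t$-module is Anderson's.

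Two printed statements of \cite{CPY} need amending. First, part (b) of their Theorem~2.5.2 is false without a proviso, which holds in their applications (Remark~\ref{R:b}). Second, the polynomial in their Theorem~6.1.1 comes from a lemma that fails for some weights, such as $21$ when $q=2$. Our polynomial equals theirs whenever that lemma holds for the weights involved, and is a multiple of theirs otherwise. In the latter case we neither prove nor disprove that the printed polynomial suffices (\S\ref{S:Compare}).

We state the main theorem in \S\ref{S:Prelim} and prove it in \S\ref{S:Proof}, using no outside results. In \S\ref{S:Apps} we specialize it to multizeta values. The $t$-module is constructed in \S\ref{S:tmod}, and the effective criterion is proved in \S\ref{S:Effective}.

\section{Preliminaries and statement of the theorem}\label{S:Prelim}

\subsection{Notation}
The following symbols are fixed throughout.

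\medskip
\noindent
\begin{tabular}{l@{\ $=$\ }p{5in}}
$q$ & a power of a prime $p$.\\
$A$, $k$, $k_\infty$ & $\FF_q[\theta]$, $\FF_q(\theta)$, $\FF_q(\!(1/\theta)\!)$.\\
$\CC_\infty$ & a completed algebraic closure of $k_\infty$, with absolute value $|\cdot|$.\\
$\ok$ & the field of elements of $\CC_\infty$ algebraic over $k$.\\
$\cE$ & the ring of entire power series in $t$ whose coefficients generate a finite extension of $k_\infty$.\\
$\|f\|$ & the Gauss norm $\max_i|c_i|$ of $f=\sum c_it^i\in\cE$; it is multiplicative.\\
$f^{(n)}$ & the twist $\sum c_i^{q^n}t^i$, taken entrywise on matrices.
\end{tabular}

\medskip
For $f\in\cE$ we put $\sigma f=f^{(-1)}$. If $\sigma f=f$, then the coefficients of $f$ lie in $\FF_q$ and tend to $0$, so $f\in\FF_q[t]$.

\subsection{The series $\cL_{j\ell}$}
The function
\[
\Omega=(-\theta)^{-q/(q-1)}\prod_{i\geq1}\bigl(1-t/\theta^{q^i}\bigr)\in\cE
\]
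satisfies $\sigma\Omega=(t-\theta)\Omega$, and $\tpi=1/\Omega(\theta)$. Its zeros are the $\theta^{q^n}$ with $n\geq1$, and they are simple.

Fix $r\geq1$, $\fs=(s_1,\dots,s_r)\in\NN^r$ and $\fQ=(Q_1,\dots,Q_r)\in\ok[t]^r$. Put $w_j=s_j+\dots+s_r$, so that $w_1=w$ and $w_{r+1}=0$. For $1\leq\ell<j\leq r+1$ let
\[
\cL_{j\ell}=\sum_{i_\ell>\dots>i_{j-1}\geq0}(\Omega^{s_\ell}Q_\ell)^{(i_\ell)}\cdots(\Omega^{s_{j-1}}Q_{j-1})^{(i_{j-1})},
\]
and put $\cL_{\ell\ell}=1$ and $\cL_{\fs,\fQ}=\cL_{r+1,1}$. We assume that these series converge in the Gauss norm. For $\cL_{\fs,\fQ}$ this is condition (2.3.1) of \cite{CPY}. For the others it is presupposed there, since the hypotheses involve their values. On any fixed disc, $(\Omega^{s_j}Q_j)^{(i)}$ is bounded by its Gauss norm times a constant independent of $i$. Hence $\cL_{j\ell}\in\cE$.

Separating the terms whose last index is $0$ gives
\begin{equation}\label{E:Rec}
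\cL_{j+1,\ell}=\cL_{j+1,\ell}^{(1)}+\Omega^{s_j}Q_j\,\cL_{j\ell}^{(1)}\qquad(\ell\leq j\leq r).
\end{equation}
The last term vanishes at $\theta^{q^n}$ for $n\geq1$, and $f^{(1)}(z^q)=f(z)^q$ for $f\in\cE$. By induction,
\begin{equation}\label{E:Val}
\cL_{j\ell}(\theta^{q^n})=\cL_{j\ell}(\theta)^{q^n}\qquad(n\geq0).
\end{equation}

\subsection{Frobenius modules and the $\Ext^1$-module}
A \emph{Frobenius module} is a free $\ok[t]$-module of finite rank with an additive operator $\sigma$ such that $\sigma(gm)=g^{(-1)}\sigma m$ for $g\in\ok[t]$. These modules form a category $\cF$, and $\mathbf{1}$ denotes $\ok[t]$ with $\sigma g=g^{(-1)}$. Let $M$ have the basis $m_1,\dots,m_{r+1}$, with
\begin{equation}\label{E:M}
\sigma m_j=(t-\theta)^{w_j}m_j+Q_{j-1}^{(-1)}(t-\theta)^{w_{j-1}}m_{j-1},
\end{equation}
where the second term is absent for $j=1$. Let $M'$ be the span of $m_1,\dots,m_r$.

An extension of $\mathbf{1}$ by $M'$ has the form $M'\oplus\ok[t]e$ and is determined by $(\sigma-1)e\in M'$. The lift $e$ of $1$ may be changed by any element of $M'$. Thus
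\[
\Ext^1_{\cF}(\mathbf{1},M')=M'/(\sigma-1)M'
\]
as $\FF_q[t]$-modules. The class $[M]$ is represented by
\[
\bx=(\sigma-1)m_{r+1}=Q_r^{(-1)}(t-\theta)^{s_r}m_r.
\]

For $1\leq\ell\leq r$ define a $\ok[t]$-linear map $\phi_\ell\colon M\to\cE$ by
\[
\phi_\ell(m_j)=\Omega^{w_j}\cL_{j\ell}\quad(j\geq\ell),\qquad \phi_\ell(m_j)=0\quad(j<\ell).
\]
Multiplying \eqref{E:Rec} by $\Omega^{w_{j+1}}$ and applying $\sigma$ shows that these images satisfy \eqref{E:M}. So $\phi_\ell$ commutes with $\sigma$. Note also that $\phi_\ell(M')\subset\Omega\cE$.

\subsection{The main theorem}
Let $Q\in\ok[t]$ with $\|Q\|<|\theta|^{wq/(q-1)}$, and let $\cL_{w,Q}=\sum_{i\geq0}(\Omega^wQ)^{(i)}$ be the corresponding series of depth one. Let $N$ be the extension of $\mathbf{1}$ by $M'$ represented by
\[
\by=Q^{(-1)}(t-\theta)^wm_1.
\]
Then $(\sigma-1)\cL_{w,Q}=\phi_1(\by)$, while $(\sigma-1)\cL_{r+1,\ell}=\phi_\ell(\bx)$ for each $\ell$.

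\begin{theorem}[Chang--Papanikolas--Yu]\label{T:Main}
Suppose that $\cL_{j1}(\theta)\neq0$ for $2\leq j\leq r$.
\begin{itemize}
\item[(a)] For $a,b\in\FF_q[t]$,
\[
a(\theta)\cL_{\fs,\fQ}(\theta)+b(\theta)\cL_{w,Q}(\theta)\in k
\quad\Longleftrightarrow\quad
a[M]+b[N]\text{ is torsion}.
\]
In particular, $\cL_{\fs,\fQ}(\theta)$, $\cL_{w,Q}(\theta)$, $1$ are linearly dependent over $k$ if and only if $[M]$, $[N]$ are linearly dependent over $\FF_q[t]$. Also, $\cL_{\fs,\fQ}(\theta)\in k$ if and only if $[M]$ is torsion.
\item[(b)] If these three values satisfy a $k$-linear relation in which $\cL_{\fs,\fQ}(\theta)$ has a nonzero coefficient, then $\cL_{r+1,\ell}(\theta)\in k$ for $2\leq\ell\leq r$.
\end{itemize}
\end{theorem}

\begin{remark}\label{R:b}
In \cite[Thm.~2.5.2]{CPY} it is also assumed that $r\geq2$ and that $\cL_{w,Q}(\theta)$ and all the $\cL_{j\ell}(\theta)$ are nonzero. Part (b) is printed there without the condition on the coefficient, but that condition is needed. For $q=3$, $\fs=(1,1)$ and $Q_1=Q_2=Q=1$, the three values are dependent because $\cL_{w,Q}(\theta)=\zeta_A(2)/\tpi^2\in k$. Yet $\cL_{32}(\theta)=\zeta_A(1)/\tpi$ does not even lie in $k_\infty$.
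\end{remark}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Proof}

\subsection{Linear independence of values}
Consider a column $f=(f_1,\dots,f_d)^{\tr}\in\cE^d$ and a matrix $B\in\Mat_d(\ok[t])$ such that
\begin{equation}\label{E:System}
f=Bf^{(1)},\qquad \det B^{(n)}(\theta)\neq0\quad\text{for all }n\geq0.
\end{equation}
We first treat systems defined over $A$, which include those coming from multizeta values.

\begin{lemma}\label{L:Digits}
Assume \eqref{E:System} with $B\in\Mat_d(A[t])$. Suppose that the coefficients of $f$ lie in a finite extension $L$ of $k_\infty$ in which $\theta$ is not a $p$-th power. If $f_1,\dots,f_d$ are linearly independent over $A[t]$, then $f_1(\theta),\dots,f_d(\theta)$ are linearly independent over $k$.
\end{lemma}

\begin{proof}
Suppose that $\lambda f(\theta)=0$ for a nonzero row $\lambda\in A^d$. By \eqref{E:System}, the rows
\[
\lambda_n=\lambda B(\theta)B^{(1)}(\theta)\cdots B^{(n-1)}(\theta)\in A^d
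\]
are nonzero and satisfy $\lambda_nf^{(n)}(\theta)=0$. The entries of $B^{(i)}(\theta)$ have degree $O(q^i)$. So there is a positive integer $C$ such that, for all $n$, the entries of $\lambda_n$ have degree less than $Cq^n$.

\emph{A lower bound.} Let $W$ be the $\FF_q[t]$-module generated by the $\theta^jf_i$ with $0\leq j\leq C$. Nonzero elements of $\FF_q[t]$ have norm $1$, so nonzero elements of $W$ with distinct norms are linearly independent over $\FF_q[t]$. Hence the norm takes finitely many values on $W$, and there is $\varepsilon>0$ with $\|g\|\geq\varepsilon$ for all nonzero $g\in W$. Write $f_i=\sum_\nu c_{i\nu}t^\nu$. Since $f$ is entire, we can fix an integer $D\geq1$ such that
\begin{equation}\label{E:Tail}
|c_{i\nu}\theta^{C+\nu}|<\varepsilon\qquad\text{for all $i$ and all $\nu\geq D$}.
\end{equation}

\emph{Short digits.} Fix $n$ with $T=q^n>d(C+1)D$. For $b\in A$ of degree at most $T$, expand $b\lambda_n$ in base $\theta^T$:
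\[
b\lambda_n=\sum_{j=0}^{C}h_j(\theta)\,\theta^{jT},\qquad h_j\in\FF_q[t]^d,\quad\deg h_j<T.
\]
Asking that $\deg h_j<T-D$ for all $j$ imposes $d(C+1)D$ homogeneous linear conditions on the $T+1$ coefficients of $b$. Choose $b\neq0$ satisfying them, and put
\[
g=\sum_{j=0}^C\theta^jh_j(t)f=\sum_{\mu\geq0}g_\mu t^\mu\in W.
\]
Then $g\neq0$ by the independence of the $f_i$, and $g^{(n)}(\theta)=b\lambda_nf^{(n)}(\theta)=0$.

\emph{An upper bound.} Let $0\leq\mu<T$ and $l\geq1$. The coefficient $g_{\mu+lT}$ is an $\FF_q$-linear combination of terms $\theta^jc_{i\nu}$ with $j\leq C$ and $\nu>(l-1)T+D$. Such $\nu$ are at least $\max(D,l)$, so \eqref{E:Tail} gives
\begin{equation}\label{E:High}
|g_{\mu+lT}\,\theta^l|<\varepsilon .
\end{equation}
To bound the first $T$ coefficients, write the equation $g^{(n)}(\theta)=0$ as
\[
\sum_{\mu=0}^{T-1}\theta^\mu\Bigl(\sum_{l\geq0}g_{\mu+lT}\,\theta^l\Bigr)^T=0.
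\]
Since $\theta$ is not a $p$-th power in $L$, the polynomial $X^T-\theta$ is irreducible over $L$. Equivalently, $1,\theta,\dots,\theta^{T-1}$ are linearly independent over the field of $T$-th powers in $L$. So every inner sum is zero, and \eqref{E:High} gives $|g_\mu|<\varepsilon$ for $\mu<T$ as well. Thus $\|g\|<\varepsilon$, a contradiction.
\end{proof}

Algebraic coefficients are handled by restriction of scalars.

\begin{proposition}\label{P:Indep}
Assume \eqref{E:System}. If $f_1,\dots,f_d$ are linearly independent over $\ok[t]$, then $f_1(\theta),\dots,f_d(\theta)$ are linearly independent over $\ok$.
\end{proposition}

\begin{proof}
Let $\lambda f(\theta)=0$ with $\lambda\in\ok^d$. Choose a finite extension $L$ of $k_\infty$ containing the coefficients of $\lambda$, $f$ and $B$. As $L$ is discretely valued, $\theta=\eta^{p^e}$ for some $e\geq0$ and $\eta\in L\setminus L^p$. Replace $\theta$, $f(t)$, $B(t)$ by $\eta$, $f(t^{p^e})$, $B(t^{p^e})$, and change $A$, $k$, $k_\infty$ accordingly. This does not alter $\ok$ or the values $f(\theta)$ and $B^{(n)}(\theta)$. It also preserves the independence of the $f_i$, as one sees by sorting exponents of $t$ modulo $p^e$. So we may assume that $\theta\notin L^p$.

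Let $K\subset L$ be generated over $k$ by the coefficients of $\lambda$ and $B$, and let $(\omega_\alpha)$ be a $k$-basis of $K$. Since $[K:K^p]=p$ and $\theta\notin K^p$, we have $K=kK^p$. Hence $(\omega_\alpha^{q^n})$ is a $k$-basis for every $n\geq0$. Define a matrix $\widetilde B$ over $k[t]$ by
\[
\omega_\alpha B_{ij}=\sum_\gamma\widetilde B_{\alpha i,\gamma j}\,\omega_\gamma^q .
\]
The column $\tilde f=(\omega_\alpha f_i)$ satisfies $\tilde f=\widetilde B\tilde f^{(1)}$, and its entries are independent over $k[t]$. Twisting the last display $n$ times shows that $\widetilde B^{(n)}(\theta)$ is the matrix over $k$ of the automorphism $z\mapsto zB^{(n)}(\theta)$ of $K^d$, in the bases formed from $(\omega_\alpha^{q^n})$ and $(\omega_\gamma^{q^{n+1}})$. So it is invertible.

Choose a nonzero $c\in A$ clearing the denominators of $\widetilde B$. Lemma~\ref{L:Digits} applies to $\tilde f/c$ and $c^{q-1}\widetilde B$. It shows that the $\omega_\alpha f_i(\theta)$ are independent over $k$, so $\lambda=0$.
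\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}(a)($\Rightarrow$)}\label{S:Forward}
Put $\psi_j=\phi_1(m_j)=\Omega^{w_j}\cL_{j1}$ for $1\leq j\leq r$. By \eqref{E:Val} and the hypothesis, $\psi_j$ vanishes to order exactly $w_j$ at every $\theta^{q^n}$ with $n\geq1$. In any $\ok[t]$-linear combination of the $\psi_j$, the nonzero terms therefore have distinct orders at $\theta^{q^n}$ for large $n$. So the $\psi_j$ are independent over $\ok[t]$, and $\phi_1$ identifies $M'$ with the $\sigma$-stable module $P=\bigoplus_j\ok[t]\psi_j$.

After multiplying $a$ and $b$ by a common nonzero element of $\FF_q[t]$, we can find $c\in\FF_q[t]$ such that $F=a\cL_{\fs,\fQ}+b\cL_{w,Q}-c$ vanishes at $\theta$. We have
\[
(\sigma-1)F=\phi_1(a\bx+b\by)\in P.
\]
Together with \eqref{E:M}, this shows that $f=(\psi_1,\dots,\psi_r,F)^{\tr}$ satisfies \eqref{E:System}, where $B$ is triangular with diagonal entries $(t-\theta^q)^{w_1},\dots,(t-\theta^q)^{w_r},1$. Since $F(\theta)=0$, Proposition~\ref{P:Indep} shows that the entries of $f$ are dependent over $\ok[t]$. The $\psi_j$ being independent, the ideal
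\[
I=\{u\in\ok[t]: uF\in P\}
\]
is nonzero. Let $u$ be its monic generator. Then
\[
u^{(-1)}F=\sigma(uF)-u^{(-1)}(\sigma-1)F\in P,
\]
so $u$ divides $u^{(-1)}$. Both are monic of the same degree, so they are equal and $u\in\FF_q[t]$. Hence $\phi_1\bigl(u(a\bx+b\by)\bigr)=(\sigma-1)(uF)$ lies in $(\sigma-1)P$. This says that $u$ kills $a[M]+b[N]$. \qed

\subsection{Proof of Theorem~\ref{T:Main}(a)($\Leftarrow$) and (b)}\label{S:Backward}
Suppose that $a[M]+b[N]$ is torsion. After multiplying $a$ and $b$ by a common nonzero element of $\FF_q[t]$, we have $a\bx+b\by+(\sigma-1)g=0$ for some $g\in M'$. Put
\[
F_1=a\cL_{\fs,\fQ}+b\cL_{w,Q},\qquad F_\ell=a\cL_{r+1,\ell}\quad(2\leq\ell\leq r).
\]
Since $\phi_\ell(\by)=0$ for $\ell\geq2$, we have $(\sigma-1)F_\ell=\phi_\ell(a\bx+b\by)$ for all $\ell$. So $c_\ell=F_\ell+\phi_\ell(g)$ is fixed by $\sigma$ and lies in $\FF_q[t]$. Evaluate at $\theta^q$, where $\phi_\ell(g)$ vanishes. By \eqref{E:Val} we get $c_\ell(\theta)^q=F_\ell(\theta)^q$, and so
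\begin{equation}\label{E:cl}
F_\ell(\theta)=c_\ell(\theta)\in A .
\end{equation}
The case $\ell=1$ completes (a). Under the hypothesis of (b), part (a) provides a torsion class $a[M]+b[N]$ with $a\neq0$, and the cases $\ell\geq2$ of \eqref{E:cl} prove (b). \qed

\section{Applications to multizeta values and polylogarithms}\label{S:Apps}

\subsection{Three classical facts}\label{S:Facts}
Let $\Gamma_n\in A$ be the Carlitz factorials, for which $\Gamma_n\mid\Gamma_{n+1}$, and let $\BC(n)\in k$ be the Bernoulli--Carlitz numbers (see \cite{T04}). The following results connect Theorem~\ref{T:Main} with multizeta values.
\begin{enumerate}
\item (Carlitz \cite{Ca35}.) If $(q-1)\mid n$, then $\zeta_A(n)=\BC(n)\tpi^n/\Gamma_{n+1}$.
\item (Anderson--Thakur \cite{AT90,AT09}.) For $s\geq1$ the Anderson--Thakur polynomial $H_{s-1}\in A[t]$ satisfies $\|H_{s-1}\|<|\theta|^{sq/(q-1)}$ and
\[
(\Omega^sH_{s-1})^{(i)}(\theta)=\frac{\Gamma_s}{\tpi^s}\sum_{\substack{a\in A\text{ monic}\\ \deg a=i}}\frac1{a^s}\qquad(i\geq0).
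\]
\item (Thakur \cite[Thm.~4]{T09}.) No multizeta value is zero.
\end{enumerate}

\subsection{Eulerian and zeta-like values}\label{S:MZV}
Take $Q_j=H_{s_j-1}$ and $Q=H_{w-1}$. By (2) and (3), all the series converge and
\[
\cL_{j\ell}(\theta)=\Gamma_{s_\ell}\cdots\Gamma_{s_{j-1}}\,\zeta_A(s_\ell,\dots,s_{j-1})/\tpi^{s_\ell+\dots+s_{j-1}}\neq0 .
\]
Theorem~\ref{T:Main} now reads as follows.

\begin{corollary}\label{C:MZV}
The value $\zeta_A(\fs)$ is Eulerian if and only if $[M]$ is torsion. The values $\zeta_A(\fs)$, $\zeta_A(w)$, $\tpi^w$ are dependent over $k$ if and only if $[M]$, $[N]$ are dependent over $\FF_q[t]$. If $\zeta_A(\fs)$ is Eulerian or zeta-like, then $\zeta_A(s_\ell,\dots,s_r)$ is Eulerian for $2\leq\ell\leq r$.
\end{corollary}

Since $\tpi^n\in k_\infty$ only when $(q-1)\mid n$, it follows that $\zeta_A(\fs)$ can be Eulerian only if $q-1$ divides every $s_j$.

If instead the $Q_j$ are constants $u_j\in\ok$, then $\tpi^w\cL_{\fs,\fQ}(\theta)$ is the Carlitz multiple polylogarithm $\Li_\fs(u_1,\dots,u_r)$. In that case Theorem~\ref{T:Main} gives the corresponding criterion for these values.

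\section{Passing to $t$-modules}\label{S:tmod}

\subsection{Reduced representatives}
Let $V\subset M'$ be the $\ok$-space with basis $(t-\theta)^im_j$, for $1\leq j\leq r$ and $0\leq i<w_j$.

\begin{lemma}\label{L:Reduce}
The map $\sigma-1$ is injective on $M'$, and $M'=V\oplus(\sigma-1)M'$.
\end{lemma}

\begin{proof}
Let $g_jm_j$ be the last nonzero term of a nonzero $g\in M'$. The coefficient of $m_j$ in $(\sigma-1)g$ is $g_j^{(-1)}(t-\theta)^{w_j}-g_j$, which has degree at least $w_j$. So $(\sigma-1)g\notin V$. This gives injectivity and directness.

Put $n_1=m_1$ and $n_j=m_j-Q_{j-1}n_{j-1}$. By \eqref{E:M} and induction, $\sigma n_j=(t-\theta)^{w_j}m_j$. Hence for $h\in\ok[t]$,
\begin{equation}\label{E:Reduce}
h(t-\theta)^{w_j}m_j\equiv h^{(1)}n_j\pmod{(\sigma-1)M'}.
\end{equation}
If the coefficient of $m_j$ in an element of $M'$ has degree at least $w_j$, divide it by $(t-\theta)^{w_j}$ with remainder and apply \eqref{E:Reduce}. This lowers its degree and leaves the coefficients of $m_{j+1},\dots,m_r$ unchanged. Doing so repeatedly for $j=r,\dots,1$ brings the element into $V$.
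\end{proof}

\subsection{The $t$-module and its special point}
The lemma identifies $\Ext^1_\cF(\mathbf{1},M')$ with $V\cong\ok^{\,w_1+\dots+w_r}$. Write $\rho_a$ for the resulting action of $a\in\FF_q[t]$ on coordinates, and $\bv_\fs$ for the vector corresponding to $[M]$. These are the $t$-module $(E',\rho)$ and the point $\bv_\fs$ of \cite[\S5]{CPY}.

Suppose that all $Q_j$ lie in $R[t]$, where $R$ is $A$ or $k$. The reduction above then uses only addition, division by monic elements of $R[t]$, multiplication by the $Q_j$, and the twist $h\mapsto h^{(1)}$. Applying it to $tV$ shows that $\rho_t$ is given by $\FF_q$-linear polynomials over $R$. Applying it to $\bx\equiv Q_rn_r$ shows that $\bv_\fs\in E'(R)$. In particular, for multizeta values $E'$ is defined over $A$ and $\bv_\fs$ is integral.

\section{The effective criterion}\label{S:Effective}

\subsection{The annihilating polynomial}
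For $n\geq1$ let $p^\nu$ be the largest power of $p$ dividing $n$, and put
\[
\fd_n=\operatorname{lcm}\bigl\{(t^{q^h}-t)^{p^\nu}: h\geq1,\ (q^h-1)\mid n\bigr\}.
\]
Thus $\fd_n$ is the product of $\wp^{p^\nu}$ over the monic irreducible $\wp\in\FF_q[t]$ with $(q^{\deg\wp}-1)\mid n$. We write $\den$ for the denominator of an element of $k$.

\begin{theorem}\label{T:Effective}
Let every $s_j$ be divisible by $q-1$, take $Q_j=H_{s_j-1}$, and put
\[
\beta=\Bigl(\frac{\Gamma_{s_r+1}}{\Gamma_{s_r}}\den\BC(s_r)\Bigr)\Big|_{\theta=t},\qquad a=\fd_{w_1}\cdots\fd_{w_{r-1}}\,\beta .
\]
Then $\zeta_A(\fs)$ is Eulerian if and only if $\rho_a(\bv_\fs)=0$.
\end{theorem}

So to decide whether $\zeta_A(\fs)$ is Eulerian, one reduces $aH_{s_r-1}n_r$ by \eqref{E:Reduce} and checks whether the result is zero. The proof needs one lemma on denominators. The congruence $b^n\equiv1$ in it is the condition that \cite[Lem.~5.1.3]{CPY}, following Kuan, draws from the Galois theory of \cite[Prop.~1.11.1]{AT90}. Here it comes from specializing $\theta$.

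\begin{lemma}\label{L:Den}
Let $n\geq1$ and $S\in k[t]$. Suppose that $\delta\in\ok(t)$ has all its finite poles in $\overline{\FF}_q$ and satisfies $\delta^{(1)}=(t-\theta^q)^n(\delta+S)$. Then $\fd_n\delta\in k[t]$.
\end{lemma}

\begin{proof}
Expand $\delta=-S+(t-\theta^q)^{-n}\delta^{(1)}$ in powers of $1/t$. Descending induction on the exponent of $t$ shows that all coefficients of $\delta$ lie in $k$. Some nonzero element of $\FF_q[t]$ clears the poles of $\delta$, so $\delta\in k(t)$. Write $\delta=u/c$ with $u,c\in k[t]$ coprime and $c$ monic. The roots of $c$ lie in $\overline{\FF}_q$, so $c\in\FF_q[t]$. Regarding $u$ and $S$ as functions of $t$ and $\theta$, we have
\[
u(t,\theta^q)=(t-\theta^q)^n\bigl(u(t,\theta)+c\,S(t,\theta)\bigr).
\]
For all $\xi\in\overline{\FF}_q$ outside a finite set $Z$, we may substitute $\theta=\xi$ here and in a B\'ezout identity for $u$ and $c$. Then $u(t,\xi)$ is prime to $c$, and
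\[
u(t,\xi^q)\equiv(t-\xi^q)^n\,u(t,\xi)\pmod c .
\]

Let $b\in\FF_q[t]$ be monic with no root in $Z$. Multiply these congruences over the roots $\xi$ of $b$, with multiplicity. As $\xi\mapsto\xi^q$ permutes the roots, the factors $u(t,\xi)$ cancel, leaving $b^n\equiv1\pmod c$. By the Chinese remainder theorem, every unit class modulo $c$ contains such a $b$. So $n$ kills $(\FF_q[t]/\wp^e)^\times$ for every prime power $\wp^e$ dividing $c$.

Reducing modulo $\wp$ gives $(q^{\deg\wp}-1)\mid n$. Moreover $\wp^e$ divides $(1+\wp)^n-1$, which is exactly divisible by $\wp^{p^\nu}$. Hence $c\mid\fd_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Effective}]
By Corollary~\ref{C:MZV} it suffices to show that if $[M]$ is torsion, then $a[M]=0$. Let $c\bx+(\sigma-1)g=0$ with $0\neq c\in\FF_q[t]$ and $g=\sum g_jm_j\in M'$. Put $\delta_j=g_j/c$ and $\delta_{r+1}=1$. Taking the coefficient of $m_j$ and twisting once gives
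\begin{equation}\label{E:delta}
\delta_j^{(1)}=(t-\theta^q)^{w_j}(\delta_j+Q_j\delta_{j+1})\qquad(1\leq j\leq r).
\end{equation}

We first show that $\beta\delta_r\in k[t]$. Lemma~\ref{L:Den} gives $\delta_r\in k(t)$. By \S\ref{S:Backward} with $\ell=r$, the function $y=\cL_{r+1,r}+\delta_r\Omega^{s_r}$ lies in $\FF_q(t)$, and $y(\theta)=\cL_{r+1,r}(\theta)$. By Carlitz's formula this value is $\Gamma_{s_r}\BC(s_r)/\Gamma_{s_r+1}$. So $\beta y$ is a polynomial, and $\beta\delta_r\Omega^{s_r}$ is entire. As $\Omega$ has no zero in $\overline{\FF}_q$, the function $\beta\delta_r$ is a polynomial too.

Now let $a_j=\fd_{w_j}\cdots\fd_{w_{r-1}}\beta$, so that $a_r=\beta$ and $a_1=a$. If $a_{j+1}\delta_{j+1}\in k[t]$, multiply \eqref{E:delta} by $a_{j+1}$ and apply Lemma~\ref{L:Den} to get $a_j\delta_j\in k[t]$. By descending induction, $g'=\sum_{j\leq r}a\delta_jm_j$ lies in $M'$. It satisfies $a\bx+(\sigma-1)g'=0$, so $a[M]=0$.
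\end{proof}

For arbitrary $Q_j\in k[t]$, and so for polylogarithms at rational points, the same induction works with $\fd_{s_r}$ in place of $\beta$.

\subsection{Comparison with the printed polynomial}\label{S:Compare}
In place of $\fd_n$, \cite[Thm.~6.1.1]{CPY} has $(t^{q^h}-t)^{p^\nu}$ for the \emph{greatest} $h$ with $(q^h-1)\mid n$. The two agree exactly when every $d$ with $(q^d-1)\mid n$ divides this $h$. When that holds for $w_1,\dots,w_{r-1}$, Theorem~\ref{T:Effective} is the printed statement.

The proof in \cite{CPY} relies on the assertion \cite[Lem.~5.1.3]{CPY} that $(t^{q^h}-t)^{p^\nu}$ kills the $k$-rational torsion of the $n$-th tensor power of the Carlitz module. This is false whenever the two polynomials differ. To see it, take $r=1$ and $s_1=n=e(q^d-1)$, so that $E'$ is that tensor power. For $u=\prod_{i=1}^d(t-\theta^{q^i})^e$ we have
\[
\sigma(um_1)=(t^{q^d}-\theta^{q^d})^e\prod_{i=1}^{d-1}(t-\theta^{q^i})^e\,m_1\equiv um_1\pmod{t^{q^d}-t}.
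\]
So $(\sigma-1)(um_1)/(t^{q^d}-t)$ lies in $A[t]m_1$ and defines a point of $E'(A)$. Its annihilator is generated by $t^{q^d}-t$, because $\sigma-1$ is injective and $u$ is prime to $t^{q^d}-t$. For example, if $q=2$ and $n=21$, then $h=3$, but $d=2$ gives a torsion point not killed by $t^8-t$. Gazda and Maurischat~\cite{GM} compute closely related torsion modules, and their answer also involves every $d$ with $(q^d-1)\mid n$.

We do not know whether the printed polynomial nevertheless suffices for multizeta values of such weights. Lara Rodr\'iguez and Thakur \cite[Conj.~4.3]{LRT} conjecture that Eulerian values of depth at least two occur only in weights $p^\nu(q^h-1)$. For those weights the two polynomials agree. Their conjecture, together with Corollary~\ref{C:MZV} and Theorem~\ref{T:Effective}, would therefore give the printed statement in all cases.

\end{document}
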